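\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\Einf}{\mathbb{E}_{\infty}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Map}{Map}

\begin{document}
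\sloppy

\title{Flat spectral schemes as stratified schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Etale algebras and perfect rings have canonical flat lifts to $\Einf$-rings. We study flat lifts of smooth schemes in the universal situation, where the base is a smooth $\Einf$-algebra. Over spherical Witt vectors, we prove that a flat lift endows the reduction modulo $p$ with a stratification, that is, with a descent along all powers of the Frobenius of the base. Over a perfect field, we prove that a relative curve lifts if and only if it admits a stratification. It follows that the lifting theorem of Elkik and Arabia for smooth algebras extends to flat $\Einf$-algebras only in characteristic zero, and that flat smooth proper families over a smooth spherical base are formally constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

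Throughout, $p$ is a prime and $k$ is a perfect field of characteristic $p$. Mao \cite{Mao} extends the Hopkins--Mahowald theorem to perfectoid rings and to complete regular local rings of mixed characteristic with perfect residue field. His Thom spectra are formed over flat lifts of ordinary rings to the sphere: the spherical Witt vectors $W^+(-)$ of perfect rings, and power series rings over them. His Question~1 asks for such bases for general prisms. Behind it lies the more basic problem of which morphisms of ordinary rings have flat lifts to $\Einf$-rings. This article treats that problem for smooth morphisms.

\begin{definition}
Let $R$ be a connective $\Einf$-ring and $X$ a flat $\pi_0R$-scheme. A \emph{flat lift} of $X$ to $R$ is a spectral scheme flat over $R$, together with an identification of its truncation with $X$. For $X=\Spec A$, this is an $\Einf$-$R$-algebra $\cA$ with $\pi_0\cA=A$ and $\pi_*\cA\cong A\otimes_{\pi_0R}\pi_*R$.
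\end{definition}

Lurie proved that \'etale algebras lift uniquely \cite[Theorem~7.5.0.6]{HA}, and he proved a variant for relatively perfect algebras, which produces $W^+(k)$ \cite[Theorem~5.2.5]{Ell2}. Smooth algebras are the next case, and there are reasons to expect them to lift. They do so Zariski locally, being \'etale over a monoid algebra $R[\mathbb{N}^d]$. They lift when $R$ comes from a simplicial commutative ring. Among ordinary rings they lift along every surjection:

\begin{theorem}[Elkik, Arabia \cite{Elkik,Arabia}; {\cite[Tag~07M8]{Stacks}}]\label{thm:elkik}
If $B'\to B$ is a surjection of commutative rings, then every smooth $B$-algebra is the base change of a smooth $B'$-algebra.
\end{theorem}

By this theorem, all smooth algebras would have flat lifts over all $R$ as soon as they had them over the free $\Einf$-rings $\Sph\{a_1,\ldots,a_m\}$ on generators of degree $0$. The following bases are therefore the universal ones.

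\begin{definition}
Let $\Lambda$ be a connective $\Einf$-ring. A connective $\Einf$-$\Lambda$-algebra is \emph{smooth} if it is, Zariski locally, \'etale over a free algebra $\Lambda\{a_1,\ldots,a_m\}$.
\end{definition}

\begin{warning}
These are the differentially smooth algebras of \cite[Section~11.2]{SAG}. They are usually not flat over $\Lambda$. Flat lifts of smooth schemes are called fiber-smooth there.
\end{warning}

We find that a flat lift over a smooth base carries a nonlinear version of a classical structure, the stratified bundles of Katz and Gieseker \cite{Gieseker}.

\begin{definition}\label{def:strat}
Let $B$ be a smooth $k$-algebra in the ordinary sense, with Frobenius $F\colon B\to B$. A \emph{stratification} of a smooth $B$-scheme $X$ is a sequence of smooth $B$-schemes $X=X_0,X_1,X_2,\ldots$ with isomorphisms $F^*X_{r+1}\cong X_r$.
\end{definition}

By Cartier descent, $X_1$ alone amounts to an integrable connection on $X\to\Spec B$ with vanishing $p$-curvature, in other words to a $p$-closed foliation transverse to the fibers.

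\begin{theorem}[Main Theorem]\label{thm:main}
Let $R$ be a smooth $\Einf$-$W^+(k)$-algebra and $X$ a smooth $\pi_0R$-scheme. Every flat lift of $X$ to $R$ determines a stratification of $X\otimes\Fp$ over $\pi_0(R)/p$, functorially in the lift.
\end{theorem}

Since $W^+(\Fp)=\Sph_p^\wedge$, this applies at every prime to a smooth base over $\Sph$. For relative curves in characteristic $p$, the stratification is the only obstruction:

\begin{theorem}\label{thm:curves}
Let $R$ be a smooth $\Einf$-$k$-algebra and $X$ a smooth $\pi_0R$-scheme of relative dimension one. Then $X$ has a flat lift to $R$ if and only if it admits a stratification. The ``if'' part holds in every relative dimension.
\end{theorem}

Foliations are subject to Bott's vanishing theorem, which gives global obstructions even on affine schemes. We obtain:

\begin{theorem}\label{thm:counter}
Let $\chi$ be the characteristic polynomial of the generic $3\times3$ matrix $(a_{ij})$. Put $B=\Z[a_{ij}][\lambda,\chi'(\lambda)^{-1}]/(\chi(\lambda))$, and let $L\subset B^3$ be the $\lambda$-eigenline. Let $R$ be the \'etale $\Sph\{a_{ij}\}$-algebra with $\pi_0R=B$. Then the smooth $B$-algebra $\Sym_B(L)$ has no flat lift to $R$. Moreover, for every $p$ and $k$, the algebra $\Sym_B(L)\otimes k$ has no flat lift to $R\otimes k$.
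\end{theorem}

\begin{corollary}\label{cor:rational}
For a connective $\Einf$-ring $\Lambda$, the following are equivalent:
\begin{enumerate}[i.]
\item $\pi_0\Lambda$ is a $\mathbb{Q}$-algebra;
\item for every connective $\Einf$-$\Lambda$-algebra $R$, every smooth $\pi_0R$-algebra has a flat lift to $R$;
\item the same holds for the single algebra $R=\Lambda\{a_1,\ldots,a_{11}\}$.
\end{enumerate}
\end{corollary}

The proof of the main theorem also gives a rigidity statement in mixed characteristic.

\begin{theorem}\label{thm:proper}
In Theorem~\ref{thm:main}, suppose that $k$ is algebraically closed and that $X$ is proper over $\pi_0R$ and has a flat lift. Then over the completion of $\pi_0R$ at any maximal ideal containing $p$, the family $X$ is the base change of a $W(k)$-scheme.
\end{theorem}

The closest earlier results concern lifts to the sphere itself. Carmeli, Nikolaus and Yuan \cite[Proposition~2.41]{CNY} show that such a lift gives a lift of Frobenius. Szafarczyk \cite{Szafarczyk} extends this obstruction to schemes, and Brantner and Taelman \cite[Section~9]{BT} apply it to Calabi--Yau varieties. It vanishes on smooth affine schemes, for which we know of no earlier obstruction to flat lifting. Szafarczyk asks in his introduction what happens for morphisms other than $\Sph\to\Z$, and our theorems address this for $R\to\pi_0R$.

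The use of the Segal conjecture to extract algebraic structure from the Tate-valued Frobenius $\varphi$ of \cite{NS} comes from \cite{Yuan,CNY}. What is new here is its effect over a smooth base. Over the flat base $\Sph[a]$ we have $\varphi(a)=a^p$, while over $\Sph\{a\}$ the element $\varphi(a)$ is an independent variable. The Frobenius of a flat family therefore maps one fiber to all nearby fibers, and the fact that $\varphi$ commutes with itself forces these fibers to be canonically isomorphic.

We do not prove a converse to Theorem~\ref{thm:main}, nor the ``only if'' part of Theorem~\ref{thm:curves} in higher relative dimension, and we do not settle Mao's question for general prisms.

We first review Dyer--Lashof operations. We then prove the two halves of Theorem~\ref{thm:curves} in Sections~\ref{sec:suff} and~\ref{sec:nec}. The descent argument of Section~\ref{sec:nec} is used again for the main theorem in Section~\ref{sec:main}. Section~\ref{sec:bott} contains the counterexamples and some questions.

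\begin{notation}
We identify an ordinary ring with its Eilenberg--MacLane spectrum. For a reduced $\Fp$-algebra $A$, we write $A^{p^r}$ for the subring of $p^r$-th powers. A letter such as $a$ or $u$ without index denotes an $m$-tuple, and $\alpha$ denotes a multi-index. On a ring of power series, $\partial^{[\alpha]}$ is the Hasse derivative ``$\partial^\alpha/\alpha!$''.
\end{notation}

\section{Recollection of Dyer--Lashof operations}\label{sec:dl}

We will use the Adem relations in the form of a generating series. This goes back to Steiner \cite{Steiner}; the name below is borrowed from Bisson and Joyal \cite{BJ}.

\begin{definition}
A \emph{$Q$-ring} is a commutative $\Fp$-algebra $H$ with a ring homomorphism $P_t=\sum_{i\ge0}Q_it^i\colon H\to H[[t]]$ such that, for all $z\in H$, we have $Q_0z=z^p$ and
\begin{equation}\label{eq:adem}
\Psi_z(s,t):=\sum_{i,j}Q_iQ_j(z)\,t^is^j\ \in\ H[[st,\,s+t^p]].
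\end{equation}
\end{definition}

Let $E$ be an $\Einf$-$\Fp$-algebra. Write $E_n=\pi_nE$ if $p=2$, and $E_n=\pi_{2n}E$ if $p$ is odd. For $z\in E_n$ put $Q_iz=Q^{n+i}z$, where the $Q^s$ are the Dyer--Lashof operations of \cite[Section~I.1]{CLM}.

\begin{proposition}
These operations make $\bigoplus_nE_n$ a $Q$-ring.
\end{proposition}

\begin{proof}
Only \eqref{eq:adem} is not literally among the usual properties. Let $x,y$ be the polynomial generators of $H^*(BC_p\times BC_p;\Fp)$, and work modulo the exterior generators when $p$ is odd. The total power operation for the first factor is $P_t$ with $t=-x^{p-1}$, and it sends $y$ to $y^p+ty$. The twice iterated total power of $z$ is thus $\Psi_z(s,t)$ with $s=-(y^p+ty)^{p-1}$. It is restricted from $B\Sigma_{p^2}$, hence invariant under $\mathrm{GL}_2(\Fp)$. By Dickson's theorem, the invariants in $\Fp[x,y]$ are generated by the coefficients of
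\[\prod_{v\in\Fp x+\Fp y}(Z-v)=(Z^p+tZ)^p+s(Z^p+tZ)=Z^{p^2}+(s+t^p)Z^p+stZ.\qedhere\]
\end{proof}

\begin{definition}\label{def:qstr}
Let $B$ be an \'etale $k[a_1,\ldots,a_m]$-algebra and $A$ a smooth $B$-algebra. A \emph{$Q$-structure} on $A$ over $(B,a)$ is an $\mathbb{N}$-graded $Q$-ring $H$ with $H^0=A$ and $Q_i(H^n)\subset H^{pn+i}$, which is a polynomial $A$-algebra on the elements
\[Q_{i_1}\cdots Q_{i_l}a_j,\qquad l\ge1,\quad 1\le i_1\le\cdots\le i_l,\quad 1\le j\le m.\]
We call these elements the \emph{generators}. We put $e_j=Q_1a_j$ and
\[A_r=\{z\in A\mid Q_iz=0\text{ for }0<i<p^r\}.\]
\end{definition}

The ring $H$ is reduced, the $e_j$ form a basis of $H^1$, and $A_r$ is a subring containing $A^{p^r}$.

\begin{proposition}\label{prop:qstr}
Let $R$ be \'etale over $k\{a_1,\ldots,a_m\}$, let $B=\pi_0R$, and let $\cA$ be a flat lift of a smooth $B$-algebra $A$. There is an ideal $J\subset\pi_*R$, independent of the coordinates $a$, such that $\pi_*\cA/J\pi_*\cA$ is a $Q$-structure on $A$.
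\end{proposition}

\begin{proof}
The ring $\pi_*k\{a\}$ is the free graded commutative $k[a]$-algebra on the nonempty admissible words of positive excess in the $Q^s$ and, for odd $p$, the $\beta Q^s$, applied to the $a_j$ \cite[Section~I.4]{CLM}. By flatness, $\pi_*\cA$ is the free graded commutative $A$-algebra on the same elements. The words without Bocksteins are the generators of Definition~\ref{def:qstr}. For $p=2$ we take $J=0$.

For odd $p$, let $J$ be generated by the words containing a Bockstein, and divide all degrees by $2(p-1)$. The Adem relations preserve the number of Bocksteins, so by the Cartan formula $J$ and $J\pi_*\cA$ are stable under all $Q^s$ and $\beta Q^s$. Also, $J$ contains all elements of odd degree. It is therefore the smallest ideal which contains the images of all $\beta Q^s$ and is stable under all $Q^s$. This description does not involve $a$.
\end{proof}

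\begin{remark}\label{rem:glue}
For $i<p^r$ we have $Q_i(f^{p^r}z)=f^{p^{r+1}}Q_iz$, so that $A[1/f]_r=A_r[1/f^{p^r}]$. Hence a flat lift of a smooth scheme $X$ to a smooth $\Einf$-$k$-algebra determines subsheaves $\cO_r\subset\cO_X$. They are preserved by morphisms of lifts, and $X_r=(X,\cO_r)$ is a scheme over $B^{p^r}\cong B$. By faithfully flat descent along $F$, the $X_r$ form a stratification provided that, locally, all the maps
\begin{equation}\label{eq:strat}
B\otimes_{B^{p^r}}A_r\longrightarrow A
\end{equation}
are isomorphisms. This is what we will check.
\end{remark}

\section{Stratified schemes being liftable}\label{sec:suff}

This section extends the construction of thickenings of perfect rings. Let $R$ be any connective $\Einf$-$\Fp$-algebra such that $B=\pi_0R$ is a smooth $k$-algebra.

\begin{lemma}\label{lem:sections}
There are integers $0=r_0\le r_1\le\cdots$ and maps of $\Einf$-$\Fp$-algebras $\sigma_n\colon B\to\tau_{\le n}R$, with $\sigma_0=\mathrm{id}$, such that $\sigma_{n+1}$ lifts $\sigma_n\circ F^{r_{n+1}-r_n}$.
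\end{lemma}

\begin{proof}
Let $L_B$ be the $\Einf$-cotangent complex of $B$ over $\Fp$. The cotangent complex of a perfect $\Fp$-algebra vanishes \cite[Section~5.2]{Ell2}. So $L_B\simeq L_{B/k}$, which is almost perfect \cite[Theorem~7.4.3.18]{HA}, and the colimit of $L_B\to F_*L_B\to F^2_*L_B\to\cdots$ is zero. By almost perfectness, the map $L_B\to\tau_{\le n+2}F_*^dL_B$ is null for some $d$.

The map $\tau_{\le n+1}R\to\tau_{\le n}R$ is a square-zero extension. The obstruction to lifting $\sigma_n$ is a map $L_B\to M$, where $M=\pi_{n+1}(R)[n+2]$ is a $B$-module through $\sigma_n$. The obstruction to lifting $\sigma_n\circ F^d$ is the composite $L_B\to F^d_*L_B\to F_*^dM$, and this is null because $M$ is $(n+2)$-truncated.
\end{proof}

\begin{proposition}\label{prop:suff}
Every smooth $B$-scheme $X$ with a stratification has a flat lift to $R$.
\end{proposition}

\begin{proof}
The projections $X\to X_r$ are finite universal homeomorphisms, so all the $X_r$ have the same underlying space and the same affine opens. For such an open $U$, put
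\[\cA_n(U)=\cO_{X_{r_n}}(U)\otimes_{B,\sigma_n}\tau_{\le n}R.\]
As $\pi_0\sigma_n=F^{r_n}$, this defines a flat lift of $X$ to $\tau_{\le n}R$. Lemma~\ref{lem:sections} and the stratification give maps $\cA_{n+1}\to\cA_n$ over $\tau_{\le n+1}R\to\tau_{\le n}R$ which identify $\cA_n$ with $\tau_{\le n}\cA_{n+1}$. The limit is a sheaf of $\Einf$-$R$-algebras whose homotopy groups on $U$ are $\cO_X(U)\otimes_B\pi_*R$. It is the required lift.
\end{proof}

\section{Liftable curves being stratified}\label{sec:nec}

\subsection{Frobenius descent for $Q$-structures}

In a $Q$-ring we have $Q_1(zz')=z^pQ_1z'+z'^pQ_1z$, so $Q_1$ is a derivation along the Frobenius. Its kernel will turn out to be a $Q$-ring again.

\begin{lemma}\label{lem:kernel}
Let $H$ be a reduced $Q$-ring, and let $H'=\ker Q_1$.
\begin{enumerate}[1.]
\item For all $z\in H$,
\begin{equation}\label{eq:q1}
P_t(Q_1z)=\bigl(\partial_tP_t(z)\bigr)^p+\sum_{j\ge1}Q_1Q_j(z)\,t^{p(j-1)+1}.
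\end{equation}
In particular $Q_2Q_1=0$.
\item We have $P_t(H')\subset H'[[t^p]]$, and the operations $Q_i'=Q_{pi}$ make $H'$ a $Q$-ring.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi_z=G(st,s+t^p)$, and let $G_0,G_1$ be the two partial derivatives of $G$. Then
\begin{equation}\label{eq:jac}
\partial_t\Psi_z=sG_0,\qquad\partial_s\Psi_z=tG_0+G_1.
\end{equation}
Setting $t=0$ gives $G_0(0,s)=\sum_{j\ge1}Q_1Q_j(z)s^{j-1}$ and $G_1(0,s)=\sum_jj(Q_jz)^ps^{j-1}$. Setting $s=0$ in the second equation gives $P_t(Q_1z)=tG_0(0,t^p)+G_1(0,t^p)$, which is \eqref{eq:q1}. The coefficient of $t^2$ on its right side is zero; for $p=2$ it is $(2Q_2z)^2$.

Let $z\in H'$. The two summands in \eqref{eq:q1} involve different powers of $t$, so both vanish. As $H$ is reduced, $P_t(z)\in H'[[t^p]]$. Applying this twice gives $\Psi_z\in H'[[s^p,t^p]]$. So $G$ has coefficients in $H'$, and $G_0=G_1=0$ by \eqref{eq:jac}. Thus $\Psi_z$ is a power series in $s^pt^p$ and $s^p+(t^p)^p$, which is \eqref{eq:adem} for the $Q'_i$.
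\end{proof}

\begin{definition}
Let $H$ be a $Q$-structure on $A$. For $z\in A$, write $Q_1z=\sum_if_i(z)e_i$ with $f_i(z)\in A$. We say that $H$ \emph{has roots} if all $f_i(z)$ are $p$-th powers in $A$.
\end{definition}

\begin{proposition}\label{prop:descent}
Let $H$ be a $Q$-structure on $A$ over $(B,a)$ which has roots. Then $B\otimes_{B^p}A_1\to A$ is an isomorphism, and $H'=\ker Q_1$, with the operations $Q'_i$ and with degrees divided by $p$, is a $Q$-structure on $A_1$ over $(B^p,a^p)$.
\end{proposition}

\begin{proof}
Write $f_i(z)=(D_iz)^p$. Each $D_i$ is a derivation of $A$ with $D_ia_j=\delta_{ij}$, so it extends the derivation $\partial/\partial a_i$ of $B$. The common kernel of the $D_i$ is $A_1$. We claim that $[D_i,D_j]=0$ and $D_i^p=0$.

Apply $P_t$ to $Q_1z=\sum_i(D_iz)^pQ_1a_i$, and keep the terms whose exponent in $t$ is divisible by $p$. By \eqref{eq:q1}, the resulting identity is the $p$-th power of the chain rule
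\begin{equation}\label{eq:chain}
\partial_tP_t(z)=\sum_iP_t(D_iz)\,\partial_tP_t(a_i).
\end{equation}
Let $w_{i,l}=l!\,Q_la_i$ be the value of $\partial_t^lP_t(a_i)$ at $t=0$. The $w_{i,l}$ with $0<l<p$ are algebraically independent over $A$, and $w_{i,p}=0$. Iterating \eqref{eq:chain}, we express $\partial_t^lP_t(z)|_{t=0}$ for $0<l\le p$ as a polynomial in these elements without constant term. For $l<p$, its linear part is $\sum_j(D_jz)^pw_{j,l}$. For $l=p$ it is zero, since $\partial_t^p=0$.

In this last polynomial, the coefficient of $w_{i,1}^p$ is $(D_i^pz)^p$. Hence $D_i^p=0$. By the Leibniz rule applied to \eqref{eq:chain}, its quadratic part is
\[\sum_{i,j}\sum_{l=1}^{p-1}(-1)^l(D_jD_iz)^p\,w_{j,l}\,w_{i,p-l}.\]
For $i\ne j$, the coefficient of $w_{j,1}w_{i,p-1}$ is $([D_i,D_j]z)^p$. This proves the claim. Thus the $B$-module $A$ has an integrable connection with vanishing $p$-curvature. By Cartier descent \cite[Theorem~5.1]{Katz}, $B\otimes_{B^p}A_1\cong A$. In particular $A_1$ is smooth over $B^p$.

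Extend the $D_i$ to $H$ by sending the generators to zero. Then for all $z\in H$,
\[Q_1z=\sum_i(D_iz)^pe_i+\sum_w(\partial z/\partial w)^p\,Q_1w,\]
where $w$ runs over the generators. Indeed, both sides are derivations along the Frobenius which agree on $A$ and on the generators. The $e_i$ and the $Q_1w$ are pairwise distinct generators, hence linearly independent over $H^p$. It follows that $H'$ is the polynomial $A_1$-algebra on the $w^p$. Since $Q_i'(z^p)=(Q_iz)^p$, these are the elements $Q'_{i_1}\cdots Q'_{i_l}(a_j^p)$. We conclude by Lemma~\ref{lem:kernel}.
\end{proof}

\begin{remark}\label{rem:iterate}
Suppose that Proposition~\ref{prop:descent} can be applied $r$ times in succession. By Lemma~\ref{lem:kernel}, the result is a $Q$-structure on $A_r$ over $(B^{p^r},a^{p^r})$ with operations $Q_{p^ri}$, and \eqref{eq:strat} is an isomorphism. This $Q$-structure has roots exactly when
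\[Q_{p^r}(A_r)\subset\sum_i(A_r)^p\,e_i^{p^r}.\]
\end{remark}

\subsection{The case of curves}

\begin{proposition}\label{prop:roots}
If $A$ has relative dimension one over $B$, then every $Q$-structure on $A$ has roots.
\end{proposition}

\begin{proof}
Let $z\in A$. As $Q_2Q_1=0$, we have $Q_2e_i=0$ and
\[0=Q_2Q_1z=\sum_iQ_1(f_i(z))\,Q_1e_i+\sum_iQ_2(f_i(z))\,e_i^p.\]
The $Q_1e_i$ are generators of degree $p+1\ge3$, and all other factors are polynomials in generators of degree at most $2$. Hence $Q_1(f_i(z))=0$, that is, $f_j\circ f_i=0$ for all $i,j$.

Let $K$ be the function field of a connected component of $\Spec A$. Choose $x\in A$ such that $da_1,\ldots,da_m,dx$ is a basis of $\Omega_{K/k}$, with dual basis $\partial_1,\ldots,\partial_m,\partial_x$. Since $f_j$ is a derivation along the Frobenius, we have in $K$
\begin{equation}\label{eq:fj}
f_j(z)=(\partial_jz)^p+(\partial_xz)^pf_j(x).
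\end{equation}
For $y=f_i(x)$ this gives $(\partial_jy)^p+(\partial_xy)^pf_j(x)=0$ for all $j$. If $\partial_xy\ne0$, the case $j=i$ shows that $y\in K^p$, which contradicts $\partial_xy\ne0$. So $\partial_xy=0$, and then all $\partial_jy=0$. Thus $y\in K^p$. By \eqref{eq:fj}, every $f_i(z)$ is a $p$-th power in $K$. As $A$ is normal, it is a $p$-th power in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The ``if'' part is Proposition~\ref{prop:suff}. Conversely, a flat lift locally gives a $Q$-structure by Proposition~\ref{prop:qstr}. Proposition~\ref{prop:descent} preserves the relative dimension, so by Proposition~\ref{prop:roots} it can be applied indefinitely. We conclude by Remarks~\ref{rem:iterate} and~\ref{rem:glue}.
\end{proof}

\begin{remark}\label{rem:surface}
Proposition~\ref{prop:roots} is false in relative dimension two. Consider the $Q$-structure on $k[a,w,z]$ with $P_t(w)=w^p$ and $P_t(z)=z^p$. The elements $x=w^p$ and $y=z+aw$ satisfy $P_t(x)=x^p$ and $P_t(y)=y^p+x(P_t(a)-a^p)$. We get a $Q$-structure on $k[a,x,y]$ with $Q_1y=x\,Q_1a$. The main theorem therefore needs information from mixed characteristic.
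\end{remark}

\section{Proof of the main theorem}\label{sec:main}

By Remark~\ref{rem:glue} the problem is local. So let $R$ be \'etale over $W^+(k)\{a_1,\ldots,a_m\}$, put $B=\pi_0R$, and let $\cA$ be a flat lift of a smooth $B$-algebra $A$. We write $\bar A=A/p$ and $\bar B=B/p$. The algebra $\cA\otimes\Fp$ gives a $Q$-structure on $\bar A$, for which we must prove that \eqref{eq:strat} is an isomorphism. The subrings $\bar A_r$ commute with algebraic extensions of the perfect field $k$, so we may assume that $k$ is algebraically closed. There are four steps:
\begin{enumerate}[1.]
\item Compute the Tate construction of $\cA$ near a closed fiber;
\item Express that the Frobenius commutes with itself;
\item Deduce that $A$ is canonically constant near that fiber;
\item Reduce modulo $p$ to find roots, and apply Proposition~\ref{prop:descent}.
\end{enumerate}

Fix a maximal ideal $\mathfrak b\subset B$ containing $p$. Subtracting constants from the $a_i$ does not change the generators of the $Q$-structure, so we may assume that $a_i\in\mathfrak b$. Write $W=W(k)$ and $W^+=W^+(k)$. Let $\hA$ be the $\mathfrak b$-adic completion of $A$, and put $C=\hA/(a)$, with projection $q\colon\hA\to C$. The ring $\hA$ is regular and flat over $W[[a]]$, and $C/p=A/\mathfrak bA$ is a smooth $k$-algebra.

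We write $T=(-)^{tC_p}$ for the Tate construction of the trivial action. The natural maps $\can,\varphi\colon E\to TE$ are recalled in Appendix~\ref{app}.

\subsection{The Tate construction near a fiber}

We have $W^+\{a\}=W^+\otimes\Sigma^\infty_+M$, where $M$ is the groupoid of finite sets over $\{1,\ldots,m\}$ under disjoint union. It is graded by cardinality, which we call the weight. Its truncation to weights at most $N$ is an $\Einf$-ring $R_N=W^+\otimes\Sigma_+^\infty M_{\le N}$ with $\pi_0R_N=W[a]/(a)^{N+1}$. Since $R$ is \'etale over $W^+\{a\}$, the point $\mathfrak b$ determines compatible maps $R\to R_N$. Put
\[\cA_N=(\cA\otimes_RR_N)^\wedge_p,\qquad\text{so that}\qquad \lim_N\pi_0\cA_N=\hA,\quad\pi_0\cA_0=C.\]

\begin{lemma}\label{lem:tate}
Through $\can$, we have the following identifications of $\hA$-algebras.
\begin{enumerate}[1.]
\item $\lim_N\pi_0T\cA_N=\hA[[u]]$, where $u_i=\varphi(a_i)$.
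\item $\lim_N\pi_0T^2\cA_N$ is a power series ring over $\hA$. The elements
\[u_i'=T(\can)(u_i),\qquad u_i''=\can(u_i),\qquad v_i=\varphi(u_i)\]
are $3m$ distinct members of its set of variables.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:segal}, applied $j$ times, $\pi_0T^jR_N$ is the free $W$-module on the isomorphism classes of $C_p^j$-sets over $\{1,\ldots,m\}$ of cardinality at most $N$. The product is induced by disjoint union. So this ring is the truncation to weights at most $N$ of a polynomial ring over $W$, with one variable for each index $i$ and each transitive $C_p^j$-set.

The one-point set corresponds to $a_i$. By Remark~\ref{rem:frob}, $u_i$ and $v_i$ correspond to the free orbits of $C_p$ and of $C_p^2$. The elements $u_i'$ and $u_i''$ correspond to the inflations of the free $C_p$-orbit along the two projections $C_p^2\to C_p$.

Choose elements of $A$ which reduce to a $k$-basis of $A/\mathfrak bA$, and let $V$ be the $p$-completed free $W^+$-module on them. The cofiber of $V\otimes_{W^+}R_N\to\cA_N$ is connective and $p$-complete. By flatness it vanishes after base change along $R_N\to k$. As $\pi_0(R_N)/p$ is Artinian local, it is zero. Proposition~\ref{prop:segal} now gives $\pi_0T^j\cA_N=\pi_0V\otimes_W\pi_0T^jR_N$, and we pass to the limit.
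\end{proof}

\subsection{The Frobenius commutes with itself}

By Lemma~\ref{lem:tate}, the maps $\varphi_{\cA_N}$ induce a continuous ring homomorphism
\[\Phi\colon\hA\to\hA[[u]],\qquad\Phi(a_i)=u_i,\qquad\Phi(W)\subset W.\]
We write $\Phi(z)=\sum_\alpha z_\alpha u^\alpha$. Setting $a=0$ in the target, and then also $u=0$, we obtain homomorphisms
\[\rho\colon\hA\to C[[u]],\quad\rho(z)=\sum_\alpha q(z_\alpha)u^\alpha,\qquad\phi\colon C\to C,\quad\phi(qz)=q(z_0).\]
The map $\phi$ is induced by $\varphi_{\cA_0}$. It lifts the Frobenius of $C/p$ by Remark~\ref{rem:frob}.

\begin{lemma}\label{lem:commute}
For all $z\in\hA$ and all $\alpha$, the series $\rho(z_\alpha)$ is the constant $\phi(qz_\alpha)$. In particular $\rho(z_0)=\phi^2(qz)$.
\end{lemma}

\begin{proof}
For $E=\cA_N$, naturality of $\varphi$ and $\can$ gives
\[\varphi_{TE}\circ\varphi_E=T(\varphi_E)\circ\varphi_E,\]
\[\varphi_{TE}\circ\can_E=T(\can_E)\circ\varphi_E,\qquad T(\varphi_E)\circ\can_E=\can_{TE}\circ\varphi_E.\]
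By the first identity, both $\varphi_{TE}$ and $T(\varphi_E)$ send $u_i$ to $v_i$. By the other two, they send $y\in\hA$ to $\Phi(y)|_{u=u'}$ and to $\Phi(y)|_{u=u''}$ respectively. Evaluating the first identity on $z$ therefore yields
\[\sum_\alpha\Phi(z_\alpha)|_{u=u'}\,v^\alpha=\sum_\alpha\Phi(z_\alpha)|_{u=u''}\,v^\alpha.\]
Since $u',u'',v$ are independent variables, each series $\Phi(z_\alpha)$ is constant in $u$. So is $\rho(z_\alpha)$, and its constant term is $\phi(qz_\alpha)$.
\end{proof}

\subsection{$\hA$ is constant}

\begin{proposition}\label{prop:const}
There is a unique map $\iota\colon C\to\hA$ with $\rho\circ\iota=\phi$. It induces an isomorphism of $W[[a]]$-algebras $C[[a]]\cong\hA$, and $\Phi(\iota c)=\iota(\phi c)$ for all $c\in C$.
\end{proposition}

\begin{proof}
The ring $\hA$ is a finite product indexed by the connected components of $\Spec C/p$, and each factor is the completion of an affine open of $\Spec A$. Our constructions are natural in $\cA$, so we may assume that $C/p$ is a domain. Then $C$ and $\hA$ are domains of characteristic zero.

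Filter $\hA$ and $C[[u]]$ by the powers of $(p,a)$ and $(p,u)$. On associated graded rings, $\rho$ is a map of polynomial rings over $C/p$ which matches the variables and is the Frobenius on coefficients. So $\rho$ is injective and finite. For the same reason $\phi$ is injective and finite. Put $S=\rho(\hA)$. By Lemma~\ref{lem:commute} and the continuity of $\rho$,
\[\phi^2(C)[[u]]\subset S\subset C[[u]].\]
Let $K_0\subset K_1\subset K_2$ be the three fraction fields. These are finite extensions in characteristic zero.

The derivations $\partial/\partial u_i$ of $K_2$ preserve $K_0$. They therefore preserve $K_1$, as one sees by differentiating minimal polynomials over $K_0$. So all Hasse derivatives $\partial^{[\alpha]}$ in $u$ preserve $K_1\cap C[[u]]$. This intersection is $S$, because $S\cong\hA$ is normal and $C[[u]]$ is integral over it.

Given $z\in\hA$, we can thus write $\partial^{[\alpha]}\rho(z)=\rho(y^{(\alpha)})$ with $y^{(\alpha)}\in\hA$. Taylor's formula gives
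\[\phi(qz)=\rho(z)|_{u=0}=\sum_\alpha(-u)^\alpha\partial^{[\alpha]}\rho(z)=\rho\Bigl(\sum_\alpha(-a)^\alpha y^{(\alpha)}\Bigr).\]
Hence $\phi(C)\subset S$, and $\iota=\rho^{-1}\circ\phi$ is defined. It is a map of $W$-algebras, since $\rho$ and $\phi$ agree on $W$. From $\phi(q\iota c)=\rho(\iota c)|_{u=0}=\phi(c)$ we get $q\circ\iota=\mathrm{id}$. As $\hA$ is $(a)$-adically complete and $a$ is a regular sequence, $C[[a]]\cong\hA$.

Finally, let $z=\iota c$. Since $\rho(z)=\phi(c)$, we have $qz_\alpha=0$ for $\alpha\ne0$. By Lemma~\ref{lem:commute}, $\rho(z_\alpha)=0$ for $\alpha\ne0$, and $\rho(z_0)=\phi^2(c)=\rho(\iota\phi c)$. The injectivity of $\rho$ gives $\Phi(z)=\iota\phi c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
By uniqueness, the maps $\iota$ are compatible with restriction to affine opens. Let $X_W$ be the fiber of $X$ at $a=0$. The maps $\iota$ glue to an isomorphism between the formal completions of $X\otimes_BW[[a]]$ and $X_W\otimes_WW[[a]]$ along their closed fibers. Both schemes are proper, so this isomorphism is algebraic \cite[Th\'eor\`eme~5.4.1]{EGA}.
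\end{proof}

\subsection{Conclude: $\bar A$ is stratified}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\bar C=C/p$, and identify $\hA/p$ with $\bar C[[a]]$ by $\iota$. Each $\pi_nk\{a\}$ is a finite free graded $k[a]$-module, so
\[\lim_N\pi_n(\cA_N\otimes\Fp)=\bar C[[a]]\otimes_{\bar A}\pi_n(\cA\otimes\Fp),\]
and the Dyer--Lashof operations act continuously on these groups. Proposition~\ref{prop:const} says that $\varphi(\iota c)=\can(\iota\phi c)$ in each $\pi_0T\cA_N$. By Remark~\ref{rem:frob}, $P_t(c)=c^p$ for $c\in\bar C$.

Let $z\in\bar A$ have image $\sum_\alpha c_\alpha a^\alpha$ in $\bar C[[a]]$. In the completion of the $Q$-structure we obtain
\[P_t(z)=\sum_\alpha c_\alpha^p\,P_t(a)^\alpha=\sum_\alpha(\partial^{[\alpha]}z)^p\,(P_t(a)-a^p)^\alpha,\]
where the Hasse derivatives are now taken in $a$. As $P_t(a_i)-a_i^p=e_it+Q_2(a_i)t^2+\cdots$, the coefficient of the monomial $e^\alpha$ in $Q_{|\alpha|}z$ is $(\partial^{[\alpha]}z)^p$.

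We now let $\mathfrak b$ vary. A finitely generated $\bar A$-module embeds in the product of its $\mathfrak b$-adic completions. The formula therefore shows that $z\in\bar A_r$ if and only if, for every $\mathfrak b$, we have $\partial^{[\alpha]}z=0$ for $0<|\alpha|<p^r$. Equivalently, the image of $z$ lies in $\bar C[[a^{p^r}]]$ for every $\mathfrak b$.

Suppose that Proposition~\ref{prop:descent} has been applied $r\ge0$ times, and let $z\in\bar A_r$. Then $Q_{p^r}z=\sum_if_ie_i^{p^r}$ with $f_i\in\bar A_r$, and $f_i$ has image $(\partial_i^{[p^r]}z)^p$ in each completion. Thus $df_i=0$ in $\Omega_{\bar A/k}$. As $\bar A$ is smooth over $k$, we have $f_i=g_i^p$ with $g_i\in\bar A$. The image of $g_i$ in each completion is $\partial_i^{[p^r]}z$, which lies in $\bar C[[a^{p^r}]]$. So $g_i\in\bar A_r$.

By Remark~\ref{rem:iterate}, Proposition~\ref{prop:descent} can be applied once more. By induction, \eqref{eq:strat} is an isomorphism for all $r$, and Remark~\ref{rem:glue} provides the functorial stratification.
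\end{proof}

\section{Smooth algebras without flat lifts}\label{sec:bott}

\subsection{Preparations}

The next statement is a form of Bott's vanishing theorem \cite{Bott}. For $p$-closed foliations it is due to Fassarella, Mendson, dos Santos and Touzet \cite[Corollary~5.7]{FMST}. We include the short proof in our setting.

\begin{proposition}\label{prop:bott}
Let $B$ be a smooth $k$-algebra, and let $X$ be a smooth affine $B$-scheme of relative dimension $d$ with a stratification. Every monomial of degree $i>d$ in the Chern classes of $\Omega_{X/B}$ lies in $\bigcap_rp^r\CH^i(X)$.
\end{proposition}

\begin{proof}
The bundle $\Omega_{X/B}$ is pulled back from each $X_r$. So it suffices to show that the pullback on $\CH^i$ along each projection $\pi\colon X_r\to X_{r+1}$ is divisible by $p$. This projection is a finite flat homeomorphism whose degree is locally a power of $p$.

Let $y\in X_{r+1}$ be a point of codimension $i$, with preimage $x$. The multiplicity of the pullback of $\overline{\{y\}}$ is the length of $\cO_x/\mathfrak m_y\cO_x$, which is a power of $p$. Suppose that it is $1$. Then a regular system of parameters at $y$ pulls back to one at $x$. Since $k$ is perfect, the $i$ differentials of these parameters are linearly independent in $\Omega_{X_r/k}\otimes k(x)$. But $\pi^*\Omega_{X_{r+1}/k}\to\Omega_{X_r/k}$ kills $\Omega_{B/k}$, so its rank is at most $d$. This is a contradiction.
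\end{proof}

Together with Theorem~\ref{thm:main}, this gives characteristic class obstructions in every relative dimension.

\begin{corollary}
Let $R$ be smooth over $W^+(k)$. If a smooth affine $\pi_0R$-scheme $X$ of relative dimension $d$ has a flat lift, then all Chern monomials of $\Omega_{X/\pi_0R}$ of degree greater than $d$ are infinitely $p$-divisible in $\CH^*(X\otimes\Fp)$.
\end{corollary}

\subsection{The eigenline of the generic matrix}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
In $B[Z]$ we have $\chi(Z)=(Z-\lambda)g(Z)$ with $g(\lambda)$ invertible. So $L$ is a direct summand of $B^3$ of rank one, and its formation commutes with base change. A flat lift to $R$ gives one to $R\otimes k$, so it suffices to prove the last assertion.

Put $X=\Spec(\Sym_B(L)\otimes k)$. Its relative cotangent bundle is the pullback of $L$. If $X$ had a flat lift to $R\otimes k$, then Theorem~\ref{thm:curves} and Proposition~\ref{prop:bott} would give $c_1(L)^2\in p\CH^2(X)$.

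Let $Y$ be the $k$-variety of idempotent $3\times3$ matrices of rank one. Their characteristic polynomial is $Z^2(Z-1)$. Taking $\lambda=1$ and composing with the zero section defines a map $Y\to X$, along which $L$ pulls back to the image of the universal idempotent. The map $Y\to\mathbb{P}^2$ sending an idempotent to its image is a torsor under a vector bundle. So $\CH^2(Y)\cong\Z$, with generator the pullback of $c_1(L)^2$. This class is not divisible by $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Assume (i). Free $\Einf$-$\mathbb{Q}$-algebras on generators of degree $0$ are ordinary polynomial rings. Choose one with a map to $R$ which is surjective on $\pi_0$. Lifting the given algebra to it by Theorem~\ref{thm:elkik}, and extending scalars to $R$, proves (ii). Clearly (ii) implies (iii).

Suppose that (i) fails, so that there is a map $\Lambda\to k$ for some $p$ and $k$. The ring $B$ of Theorem~\ref{thm:counter} has eleven generators. They define a map $\Sph\{a_1,\ldots,a_{11}\}\to R$ which is surjective on $\pi_0$. By Theorem~\ref{thm:elkik}, $\Sym_B(L)$ comes from a smooth $\Z[a_1,\ldots,a_{11}]$-algebra $A'$. A flat lift of $A'\otimes\pi_0\Lambda$ to $\Lambda\{a_1,\ldots,a_{11}\}$ would give a flat lift of $\Sym_B(L)\otimes k$ to $R\otimes k$. So (iii) fails.
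\end{proof}

\begin{remark}
There is no such example over a $\Z$-linear perfectoid base. Let $R$ be a connective $p$-complete $\Einf$-$\Z$-algebra such that $S=\pi_0R$ is perfectoid. Fontaine's surjection $W(S^\flat)\to S$ lifts to a map $W(S^\flat)\to R$ by \cite[Example~5.2.6]{Ell2}. By Theorem~\ref{thm:elkik}, every smooth $S$-algebra then has a flat lift to $R$.
\end{remark}

\begin{question}
Let $R$ be a smooth $\Einf$-$k$-algebra. Is there a smooth $\pi_0R$-scheme of relative dimension at least two which has a flat lift but no stratification? Remark~\ref{rem:surface} shows where the argument for curves breaks down.
\end{question}

\begin{question}
Let $R$ be smooth over $W^+(k)$. Proposition~\ref{prop:const} attaches to a flat lift trivializations near the closed fibers, together with horizontal lifts of Frobenius. Is a global $p$-adic structure of this kind sufficient for a smooth affine scheme to have a $p$-completely flat lift?
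\end{question}

\appendix

\section{Recollection of the Tate construction}\label{app}

For an $\Einf$-ring $E$ there are two natural maps of $\Einf$-rings $E\to TE=E^{tC_p}$. The map $\can$ comes from the trivial action. The Tate-valued Frobenius $\varphi$ is the Tate diagonal followed by the multiplication \cite[Section~IV.1]{NS}. On $\pi_0$, it is the total power operation $\pi_0E\to E^0(BC_p)$ followed by the map to $\pi_0TE$.

\begin{remark}\label{rem:frob}
This description has two consequences that we use.
\begin{enumerate}[1.]
\item Let $E$ be an $\Fp$-algebra. Then $E^0(BC_p)=\prod_{n\ge0}\pi_nE$ embeds in $\pi_0TE$. The component of $\varphi(z)$ in degree $0$ is $z^p$, and the $Q^sz$ with $s>0$ are, up to units, among its other components. So $\varphi(z)=\can(z')$ implies $z'=z^p$ and $Q^sz=0$ for $s>0$.
\item Let $E=\Sigma^\infty_+M$ for a symmetric monoidal groupoid $M$. Then $\varphi$ sends the class of an object to the image of its $p$-th power, viewed as a point of $\Map(BC_p,M)$ through the cyclic action, under the map of the next theorem.
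\end{enumerate}
\end{remark}

We call a groupoid finite if it is equivalent to a finite disjoint union of classifying spaces of finite groups. The following is a form of the Segal conjecture for $C_p$.

\begin{theorem}[Lin, Gunawardena; Lewis--May--McClure \cite{LMM}]\label{thm:segal}
For a finite groupoid $G$, the natural map
\[\Sigma^\infty_+\Map(BC_p,G)\to(\Sigma^\infty_+G)^{hC_p}\to T(\Sigma^\infty_+G)\]
exhibits its target as the $p$-completion of its source.
\end{theorem}

This map is lax symmetric monoidal in $G$, and $\Map(BC_p,G)$ is again finite. We need to allow infinite sums.

\begin{proposition}\label{prop:segal}
Let $V$ be the $p$-completion of a direct sum of copies of $\Sph$, such as $W^+(k)$. For a finite groupoid $G$, the natural map
\[V\otimes\Sigma^\infty_+\Map(BC_p,G)\to T(V\otimes\Sigma^\infty_+G)\]
is an equivalence.
\end{proposition}

\begin{proof}
The source is $p$-complete, because $\Map(BC_p,G)$ has finite type. On bounded below spectra, $T$ takes $p$-complete values and depends only on the $p$-completion \cite[Lemma~I.2.9]{NS}. So we may work modulo $p$ and replace $V$ by $\bigoplus_I\Sph$.

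Let $\xi$ be a faithful complex line bundle on $BC_p$. For every spectrum $Y$ we have $TY=\lim_n\Sigma(BC_p)^{-n\xi}\otimes Y$ \cite[Theorem~16.1]{GM}. For $Y=(\Sigma_+^\infty G)/p$, the groups $\pi_j$ of this tower are finite. By Theorem~\ref{thm:segal}, their limit is the finite group $\pi_j((\Sigma^\infty_+\Map(BC_p,G))/p)$.

A tower of finite groups with finite limit is pro-isomorphic to the constant tower on that limit. The direct sum of $I$ copies of a pro-isomorphism is again a pro-isomorphism. The Milnor sequence now gives the result.
\end{proof}

\end{document}
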